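\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\flr}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\Prob}[1]{\mathbf{P}\left\{ #1 \right\}}

\title{\textbf{A short proof of the connectivity threshold\\ of Bluetooth graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a Bluetooth graph, every vertex of a random geometric graph links to $c$ of
its neighbors, chosen at random. Broutin, Devroye, Fraiman and Lugosi showed
that, when the radius is a large constant multiple of $(\log n/n)^{1/d}$, the
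graph becomes connected at $c\sim\sqrt{2\log n/\log\log n}$. We give a short
and self-contained proof of their theorem. Connectivity follows from two union
bounds, with no percolation, isoperimetry, exploration process or sprinkling.
\end{abstract}

\section{Introduction}\label{sec:intro}

A network can shed most of its links without any coordination if each node
keeps a few of them at random. Device discovery in Bluetooth networks works
roughly in this way, and one wants to know how many links per node are needed
for the network to stay in one piece.

Formally, let $G_n$ be a graph on $V=\{1,\dots,n\}$. Independently of the
others, each vertex picks a uniformly random set of $c_n$ of its neighbors, or
all of them if it has fewer. The \emph{irrigation subgraph} $S_n$ has an edge
between two vertices when at least one of them picks the other.

For complete $G_n$ this is the random $c$-out graph, which Fenner and Frieze
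\cite{FF82} showed to be connected, with probability tending to one, for every
fixed $c\ge2$. Frieze and Johansson \cite{FJ17} extended this to graphs of
minimum degree at least $(1/2+\eps)n$.

Here $G_n$ is the \emph{random geometric graph} \cite{Pen03}. The dimension
$d\ge1$ is fixed, the points $X_1,\dots,X_n$ are independent and uniform in
$[0,1]^d$, and distinct vertices $i$ and $j$ are neighbors, or \emph{see} each
other, when their Euclidean distance $\|X_i-X_j\|$ is less than $r_n$. Then
$S_n=S_n(r_n,c_n)$ is called the \emph{Bluetooth graph}. We write \emph{whp}
for ``with probability tending to one as $n\to\infty$''.

In the plane, Dubhashi, Johansson, H\"aggstr\"om, Panconesi and Sozio
\cite{DJHPS05} proved that two choices give connectivity whp when the radius is
constant. Crescenzi, Nocentini, Pietracaprina and Pucci \cite{CNPP09} proved
that $O(\log(1/r_n))$ choices suffice down to radii of order $\sqrt{\log n/n}$,
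and Pettarin, Pietracaprina and Pucci \cite{PPP09} studied expansion in that
range. For the smallest radii, the exact threshold was found by Broutin,
Devroye, Fraiman and Lugosi \cite{BDFL14}. Our purpose is to give a simpler
proof of their result.

\begin{theorem}[\cite{BDFL14}]\label{thm:main}
There is a constant $\gamma^{**}=\gamma^{**}(d)$ with the following property.
If $\gamma\ge\gamma^{**}$ and $\eps\in(0,2)$ are fixed and
$r_n=\gamma(\log n/n)^{1/d}$, then
\[
\lim_{n\to\infty}\Prob{S_n(r_n,c_n)\text{ \rm is connected}}=
\begin{cases}
1 & \text{if } c_n\ge\sqrt{\frac{(2+\eps)\log n}{\log\log n}},\\[4pt]
0 & \text{if } c_n\le\sqrt{\frac{(2-\eps)\log n}{\log\log n}}.
\end{cases}
\]
\end{theorem}

The only earlier proof we know is the original one. It shows that most cells of
a grid are internally connected, and controls the remaining cells with a
Peierls estimate, a duality argument and an isoperimetric inequality. It
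excludes components of size up to a small multiple of $\log n$ by a first
moment bound, and then enlarges the components through many rounds of
additional edges. The later papers of Broutin, Devroye and Lugosi, on much
larger radii \cite{BDL15} and on the giant component \cite{BDL16}, use growth
processes with several phases.

We look at cuts instead. Two adjacent cells hold only $O(\log n)$ vertices, so
one can afford a union bound over \emph{all} the ways of dividing them. It
shows that if $S_n$ is disconnected, then some component is \emph{thin}: in
every cell it has at most about $\log n/c_n$ vertices. At the threshold,
$\log n/c_n$ and $c_n$ are both $(\log n)^{1/2+o(1)}$. A vertex therefore finds
it about as hard to keep its choices inside a thin set, however large, as
inside a $(c_n+1)$-clique, and one geometric series rules out thin components
of all sizes.

This reduction to thin components is the contribution of the paper. The grid,
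the isolated cliques used for the lower bound, and the first moment count of
components that keep their choices to themselves all come from \cite{BDFL14}
(see Lemmas~1, 2 and~6 there). Union bounds over cuts are the classical tool
for $c$-out graphs \cite{FF82,FJ17}. Labeling cells by the side of a cut that
dominates them is also a known device (see, for instance, \cite{MP20}), and
counting connected sets by walks is folklore. The only result we use without
proof is Chernoff's bound.

Section~\ref{sec:lower} sets up the grid and shows that $S_n$ is disconnected
below the threshold. Section~\ref{sec:upper} shows that it is connected above
the threshold, which completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:larger} is a brief complement on larger radii.

From here on we write $r$ and $c$ for $r_n$ and $c_n$, take $n$ large, and let
implied constants depend on the fixed parameters. We prove
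Theorem~\ref{thm:main} with $\gamma^{**}=36\sqrt d$.

\section{A lower bound for connectivity}\label{sec:lower}

Divide $[0,1]^d$ into cubic \emph{cells} of side
$\ell=1/\lfloor 3\sqrt d/r\rfloor$, so that
$2\sqrt d\,\ell<r\le3\sqrt d\,\ell$, and put
\[
m=n\ell^d/2,\qquad K=(6d+1)^d,\qquad \Delta=3Km .
\]
There are $n/(2m)$ cells. We have $m=\Theta(\log n)$, and $m\ge6\log n$ because
$\gamma\ge36\sqrt d$.

Two cells are \emph{adjacent} if they have a common $(d-1)$-dimensional face.
Their union has diameter $\ell\sqrt{d+3}<r$, so all its vertices see each
other. The \emph{block} of a cell $C$ consists of the at most $K$ cells whose
grid coordinates all differ from those of $C$ by at most $3d$. Since
$r\le3d\ell$, a vertex of $C$ sees only vertices in the block of $C$.

\begin{lemma}[Density Lemma]\label{lem:density}
Whp, every cell contains between $m$ and $3m$ vertices.
\end{lemma}

\begin{proof}
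Chernoff's bound \cite[Corollary~2.3]{JLR00} states that a binomial variable
$Z$ of mean $\mu$ satisfies $\Prob{|Z-\mu|\ge\mu/2}\le2e^{-\mu/12}$. The number
of vertices in a cell is binomial with mean $2m\ge12\log n$. So each cell fails
with probability at most $2/n$, and some cell fails with probability at most
$1/m$.
\end{proof}

For the rest of the paper we fix points $X_1,\dots,X_n$ as in
Lemma~\ref{lem:density}. Only the choices are then random, and all our
estimates are uniform in the points. A block holds at most $\Delta$ vertices,
and two adjacent cells hold at least $2m$, so the degrees in $G_n$ satisfy
\[
m\le\deg v\le\Delta\qquad\text{for all }v\in V.
\]

The graphs $S_n(r,c)$ can be coupled so that they increase with $c$: let every
vertex order its neighbors at random and pick the first $c$. In each half of
Theorem~\ref{thm:main} it is therefore enough to treat the extreme value
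of~$c$.

\begin{theorem}\label{thm:lower}
Let $r$ and $\eps$ be as in Theorem~\ref{thm:main}, and let
$c=\flr{\sqrt{(2-\eps)\log n/\log\log n}}$. Then $S_n(r,c)$ is disconnected
whp.
\end{theorem}

\begin{proof}
Take $\Theta(n/m)$ cells with disjoint blocks, and fix one set $Q$ of $c+1$
vertices in each of these cells. The set $Q$ is a component of $S_n$ if each of
its vertices picks the other $c$, and no other vertex of the block picks a
vertex of $Q$.

A vertex $v\in Q$ complies with probability
$1/\binom{\deg v}{c}\ge(c/(e\Delta))^c$. A vertex outside $Q$ picks any given
vertex with probability at most $c/m$, so it complies with probability at least
$1-c(c+1)/m$. All vertices of the block thus comply with probability at least
\[
p=\left(\frac{c}{e\Delta}\right)^{c(c+1)}
  \left(1-\frac{c(c+1)}{m}\right)^{\Delta}
 =(\log n)^{-(1/2+o(1))c^2}\,e^{-O(c^2)}
 =n^{-1+\eps/2+o(1)},
\]
where we used $c/\Delta=(\log n)^{-1/2+o(1)}$, $c^2=o(m)$ and $\Delta=O(m)$.
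Choices in disjoint blocks are independent. Hence the probability that none of
the sets $Q$ is a component is at most $\exp(-\Theta(pn/m))$, which tends to
zero.
\end{proof}

\section{Connectivity above the threshold}\label{sec:upper}

We turn to the other half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Let $r$ and $\eps$ be as in Theorem~\ref{thm:main}, and let
$c=\ceil{\sqrt{(2+\eps)\log n/\log\log n}}$. Then $S_n(r,c)$ is connected whp.
\end{theorem}

Put $t=\sqrt{\log n}\,\log\log n$. What matters about this choice is that
\begin{equation}\label{eq:t}
\frac{ct}{\log n}\to\infty
\qquad\text{and}\qquad
\frac tm=(\log n)^{-1/2+o(1)} .
\end{equation}
Call a set of vertices \emph{thin} if it has fewer than $t$ vertices in every
cell. We reduce connectivity to two properties.
\begin{enumerate}[(i)]
\item Whenever the vertices in the union of two adjacent cells are divided into
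two sets, each of size at least $t$, some edge of $S_n$ joins the two sets.
\item No component of $S_n$ is thin.
\end{enumerate}

\begin{proposition}\label{prop:reduction}
If {\rm(i)} and {\rm(ii)} hold, then $S_n$ is connected.
\end{proposition}

\begin{proof}
Suppose that $V$ splits into two nonempty sides with no edge of $S_n$ between
them. Say that a side is \emph{scarce} in a cell if it has fewer than $t$
vertices there. For any two adjacent cells, (i) provides a side that is scarce
in both. No cell has two scarce sides, since it holds at least $m\ge2t$
vertices. So each cell has exactly one scarce side, which is the same for
adjacent cells, and hence for all cells. That side is thin, and so are the
components it contains. This contradicts (ii).
\end{proof}

Each of the two properties takes one union bound. In both we use that if $v$
sees exactly $k$ vertices of a set $W$, then
\begin{equation}\label{eq:inside}
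\Prob{\text{all choices of $v$ lie in $W$}}
=\binom kc\Big/\binom{\deg v}{c}\le\left(\frac{k}{\deg v}\right)^{c}.
\end{equation}

\begin{lemma}[Part (i)]\label{lem:cuts}
Property {\rm(i)} holds whp.
\end{lemma}

\begin{proof}
Divide the vertices of two adjacent cells into sets $A$ and $B$ with
$t\le|A|\le|B|$. Then $|B|\ge m$, and every vertex of $A$ sees all of $B$. By
\eqref{eq:inside} with $W=V\setminus B$,
\begin{equation}\label{eq:cut}
\Prob{\text{no edge joins $A$ and $B$}}
\le\left(1-\frac m\Delta\right)^{c|A|}\le e^{-c|A|/(3K)} .
\end{equation}
There are at most $dn$ pairs of adjacent cells, and at most $2^{6m}$ divisions
of each pair. So (i) fails with probability at most
\[
dn\,2^{6m}e^{-ct/(3K)}=n^{O(1)}e^{-ct/(3K)},
\]
which tends to zero by \eqref{eq:t}.
\end{proof}

\begin{lemma}[Part (ii)]\label{lem:thin}
Property {\rm(ii)} holds whp.
\end{lemma}

\begin{proof}
A component of $S_n$ has more than $c$ vertices and is connected in $G_n$. The
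graph $G_n$ has at most $n\Delta^{2h}$ connected sets of size $h$, because each
is the set visited by a walk of $2(h-1)$ steps around one of its spanning
trees.

Fix such a set $A$ that is thin. Each $v\in A$ sees at most $Kt$ vertices of
$A$, and if $A$ is a component then all choices of $v$ lie in $A$. By
\eqref{eq:inside}, $A$ is a component with probability at most $(Kt/m)^{ch}$.
So (ii) fails with probability at most $n\sum_{h>c}\rho^h$, where
\[
\rho=\Delta^2\left(\frac{Kt}{m}\right)^{c}=(\log n)^{-(1/2+o(1))c}.
\]
Here we used \eqref{eq:t}, $\Delta^2=(\log n)^{O(1)}$ and $c\to\infty$. In
particular $\rho\le1/2$, and therefore
\[
n\sum_{h>c}\rho^h\le n\rho^{c}=n(\log n)^{-(1/2+o(1))c^2}
=n^{-\eps/2+o(1)}\to0 .\qedhere
\]
\end{proof}

Proposition~\ref{prop:reduction} and Lemmas~\ref{lem:cuts} and~\ref{lem:thin}
give Theorem~\ref{thm:upper}. Together with Theorem~\ref{thm:lower}, this
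proves Theorem~\ref{thm:main}.

\section{Upper bound for larger radii}\label{sec:larger}

Theorem~2 of \cite{BDFL14} gives a lower bound on $c$ for larger radii as well.
The argument above matches that bound, up to replacing $1-\eps$ by $1+\eps$,
whenever the degrees of $G_n$ grow like a power of $\log n$.

\begin{theorem}\label{thm:larger}
Fix $\eps>0$ and $\lambda\in[1,\infty)$, and suppose that
\[
r\ge\gamma^{**}\left(\frac{\log n}{n}\right)^{1/d},\qquad
\frac{\log(nr^d)}{\log\log n}\to\lambda,\qquad
c\ge\sqrt{\frac{(1+\eps)\log n}{(\lambda-1/2)\log\log n}} .
\]
Then $S_n(r,c)$ is connected whp.
\end{theorem}

\begin{proof}
Take the smallest admissible $c$, and define the cells, $m$, $\Delta$ and $t$
as before. Now $6\log n\le m=(\log n)^{\lambda+o(1)}$ and
$ct/\log n\to\infty$. Lemma~\ref{lem:density},
Proposition~\ref{prop:reduction} and \eqref{eq:cut} hold with the same proofs.
In Lemma~\ref{lem:cuts}, count the divisions according to $a=|A|$. Since
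$\log m=o(c)$, property (i) fails with probability at most
\[
dn\sum_{a\ge t}(6m)^a e^{-ca/(3K)}\le dn\sum_{a\ge t}e^{-ca/(4K)}\to0 .
\]
In Lemma~\ref{lem:thin} we now have $\rho=(\log n)^{-(\lambda-1/2+o(1))c}$, so
(ii) fails with probability at most $n\rho^c=n^{-\eps+o(1)}$.
\end{proof}

\begin{thebibliography}{11}

\bibitem{BDFL14}
N.~Broutin, L.~Devroye, N.~Fraiman, and G.~Lugosi.
Connectivity threshold of Bluetooth graphs.
\emph{Random Structures \& Algorithms}, 44(1):45--66, 2014.
Statement numbers refer to the preprint arXiv:1103.0351 (March 2011).

\bibitem{BDL15}
N.~Broutin, L.~Devroye, and G.~Lugosi.
Connectivity of sparse Bluetooth networks.
\emph{Electronic Communications in Probability}, 20(48):1--10, 2015.

\bibitem{BDL16}
N.~Broutin, L.~Devroye, and G.~Lugosi.
Almost optimal sparsification of random geometric graphs.
\emph{Annals of Applied Probability}, 26, 2016. arXiv:1403.1274.

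\bibitem{CNPP09}
P.~Crescenzi, C.~Nocentini, A.~Pietracaprina, and G.~Pucci.
On the connectivity of Bluetooth-based ad hoc networks.
\emph{Concurrency and Computation: Practice and Experience}, 21, 2009.

\bibitem{DJHPS05}
D.~Dubhashi, C.~Johansson, O.~H\"aggstr\"om, A.~Panconesi, and M.~Sozio.
Irrigating ad hoc networks in constant time.
In \emph{Proceedings of SPAA 2005}, pages 106--115, 2005.

\bibitem{FF82}
T.~I. Fenner and A.~M. Frieze.
On the connectivity of random $m$-orientable graphs and digraphs.
\emph{Combinatorica}, 2:347--359, 1982.

\bibitem{FJ17}
A.~Frieze and T.~Johansson.
On random $k$-out subgraphs of large graphs.
\emph{Random Structures \& Algorithms}, 50(2):143--157, 2017.

\bibitem{JLR00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, New York, 2000.

\bibitem{MP20}
T.~M\"uller and M.~D. Penrose.
Optimal Cheeger cuts and bisections of random geometric graphs.
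\emph{Annals of Applied Probability}, 30, 2020.

\bibitem{Pen03}
M.~Penrose.
\emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem{PPP09}
A.~Pettarin, A.~Pietracaprina, and G.~Pucci.
On the expansion and diameter of Bluetooth-like topologies.
In \emph{Proceedings of the 17th European Symposium on Algorithms}, 2009.

\end{thebibliography}

\end{document}
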